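\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\HMred}{HM^{\mathrm{red}}}
\newcommand{\Van}{\mathcal{C}_{\Delta=0}}
\newcommand{\Mir}{\overline{\mathcal{C}}_{\Delta=0}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the Akbulut cork is not universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
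\maketitle

\begin{abstract}
We give a short proof of Ladu's theorem on exotic pairs that cannot be joined by twists along corks with vanishing difference element, and so of the non-universality of the Akbulut cork. Our pairs are $(X,-X)$, where $X$ is a simply-connected symplectic $4$-manifold blown up until its signature is zero. We construct $X$ explicitly from one double cover and one symplectic sum, and use no result on the geography of $4$-manifolds.
\end{abstract}

\section{Introduction}

All manifolds are smooth, compact and oriented, and $-M$ is $M$ with the opposite orientation. A cork $(C,f)$ consists of a contractible $4$-manifold $C$ and an involution $f$ of $\partial C$ which is not the restriction of a diffeomorphism of $C$. If two closed simply-connected $4$-manifolds form an exotic pair, meaning that they are homeomorphic but not diffeomorphic, then one is obtained from the other by cutting out some cork and regluing it by its involution \cite{CFHS,Mat}. A cork that does this for every such pair is called \emph{universal}. Akbulut asked whether his cork $W_1$ \cite{Akb} is universal; the question appears in \cite{AY}, together with the family of corks $(W_n,f_n)$, $n\ge1$.

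Ladu \cite{Ladu} answered in the negative by means of the difference element $\Delta$, a class in the monopole Floer homology of $\partial C$ (Section~\ref{sec:delta}). Let $\Van$ be the set of corks with $\Delta=0$, and let $\Mir$ be the set of their mirrors $(-C,f)$. His main theorem is the following.

\begin{theorem}\label{thm:main}
There are infinitely many exotic pairs $(X_0,X_1)$ of closed simply-connected $4$-manifolds with both of these properties:
\begin{enumerate}
\item[(a)] neither $(X_0,X_1)$ nor $(-X_0,-X_1)$ is sequentially related by $\Van$;
\item[(b)] neither $(X_0,X_1)$ nor $(-X_0,-X_1)$ is sequentially related by $\Mir$.
\end{enumerate}
\end{theorem}

Here ``sequentially related'' allows any finite number of twists, along arbitrary embeddings (Definition~\ref{def:related}). Together with a known computation of the Floer homology of $\partial W_n$, the theorem settles Akbulut's question.

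\begin{corollary}\label{cor:W}
None of the corks $(\pm W_n,f_n)$, $n\geq1$, is universal.
\end{corollary}

As in \cite{Ladu}, the obstruction is that corks in $\Van$ preserve the mod $2$ Seiberg--Witten invariants. One therefore needs a pair which these invariants distinguish in \emph{both} orientations. The argument of \cite{Ladu} looks for two different manifolds, a complex surface and a reversed symplectic manifold, with matching Betti numbers. For this it appeals to two geography theorems \cite{Kot92,AHP}, and to a theorem of Kotschick \cite{Kot97} for the vanishing of the invariants of the reversed surface.

We take $X_1=-X_0$ instead. Reversing the orientation then merely swaps the two members of the pair, and there are no Betti numbers to match. Start from a simply-connected symplectic manifold of positive signature and blow it up until the signature is zero. The result $X$ is homeomorphic to $-X$. It has an odd Seiberg--Witten invariant because it is symplectic, whereas $-X$ has none because it splits off $\CP^2$. This proves the theorem. So that no difficulty is left inside a citation, we also construct the starting manifolds, in about a page.

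\paragraph{Related results.}
The difference element was introduced in \cite{Proto}, and the strategy of comparing mod $2$ invariants in both orientations is that of \cite{Ladu}. Lin, Ruberman and Saveliev \cite[Section 8]{LRS} had observed that $-W_1$ cannot change Seiberg--Witten invariants. Using gauge theory against orientation-reversing homeomorphisms goes back to Kotschick \cite{Kot92}.

Simply-connected symplectic manifolds of positive signature are known from work of Moishezon and Teicher \cite{MT}, Stipsicz \cite{Sti} and others. Our construction is an economical instance of a known method. The surface bundle is of the type found by Kodaira, Atiyah and Hirzebruch \cite{Kod,Ati,Hir}. Killing the fundamental group by a symplectic sum along a resolved union of curves follows Stipsicz \cite{Sti}, Niepel \cite{Nie}, and Akhmedov and Park \cite{AP}. What is new here is the use of the pairs $(X,-X)$ for Theorem~\ref{thm:main}. It also avoids a parity problem in the original choice of pairs; see Remark~\ref{rem:parity}. The separate result of \cite{Ladu} on manifolds with boundary is not treated in this note.

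\paragraph{Structure of the paper.}
Section~\ref{sec:conv} fixes the terminology and states the standard results we use. Section~\ref{sec:proof} contains the invariance lemma, the construction, and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:W}.

\section{Definitions and standard results.}\label{sec:conv}

\subsection{Conventions.}
Homeomorphisms, diffeomorphisms and codimension-$0$ embeddings preserve orientations. We write $\sigma$ for the signature, $\chi$ for the Euler characteristic and $\F=\Z/2$. Floer homology has coefficients in $\F$.

\begin{definition}\label{def:related}
A cork $(C,f)$ \emph{relates} the pair $(M,M')$ if there is an embedding $e\colon C\to M$ such that $M'$ is diffeomorphic to $(M\setminus\operatorname{int}e(C))\cup_{e\circ f}C$. A pair is \emph{sequentially related} by a set of corks $\mathcal S$ if, up to diffeomorphism, its members are the first and last terms of a finite sequence in which each consecutive pair is related by a cork in $\mathcal S$.
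\end{definition}

For a closed simply-connected $4$-manifold $M$ with $b^+(M)\ge2$, define the diffeomorphism invariant
\[
\eps(M)=\begin{cases}1&\text{if $SW(M,\s)$ is odd for some \spinc\ structure $\s$,}\\ 0&\text{otherwise.}\end{cases}
\]

\subsection{Standard results.}
Apart from the gluing formula in Section~\ref{sec:delta}, the proof of Theorem~\ref{thm:main} quotes the following textbook facts.

\begin{enumerate}
\item[(S1)] \emph{Freedman's theorem} \cite{Fre}. Closed simply-connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic.

\item[(S2)] \emph{Taubes' theorem} \cite{Tau}. The canonical \spinc\ structure of a closed symplectic $4$-manifold with $b^+\geq2$ has Seiberg--Witten invariant $\pm1$.

\item[(S3)] \emph{Connected sums} \cite[Section 2.4]{GS}. If $b^+(M_1),b^+(M_2)\geq1$, then all Seiberg--Witten invariants of $M_1\#M_2$ vanish.

\item[(S4)] \emph{Double covers} \cite[Section I.17]{BHPV}, \cite{Hir}. Let $B$ be a smooth curve in a smooth complex projective surface $P$, with $[B]=0$ in $H_2(P;\F)$. (By the Kummer sequence this says that $\mathcal O(B)$ is a square.) Then $P$ has a smooth projective double cover $S$ branched along $B$, and $\sigma(S)=2\sigma(P)-\frac12B^2$.

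\item[(S5)] \emph{Symplectic sums} \cite[Theorem 1.4]{Gom}. Let $\Sigma\subset S$ and $\Sigma'\subset V$ be closed connected symplectic surfaces in closed symplectic $4$-manifolds, with equal genera and opposite self-intersections. The complements of tubular neighbourhoods of $\Sigma$ and $\Sigma'$ can be glued along their boundaries to give a symplectic manifold. By Novikov additivity its signature is $\sigma(S)+\sigma(V)$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}

\subsection{The difference element.}\label{sec:delta}
A contractible $4$-manifold $C$ with a ball removed is a cobordism from $S^3$ to $\partial C$. Let $x_C\in\HM(\partial C)$ be the image under this cobordism of the canonical generator $\hat1\in\HM(S^3)$. The \emph{difference element} of a cork $(C,f)$ is
\[
\Delta=x_C-f_*x_C .
\]

We use the gluing formula of Kronheimer and Mrowka \cite[Proposition 3.6.1 and Sections 27.3--27.4]{KM} in the following form. Let $N$ be a connected $4$-manifold with $H_1(N)=0$, $b^+(N)\ge2$ and $\partial N=-Y$, where $Y$ is an integral homology sphere. For each \spinc\ structure $\s$ on $N$ there is a linear map $\lambda_\s\colon\HM(Y)\to\F$ such that
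\begin{equation}\label{eq:glue}
SW(N\cup_\varphi C,\s)\equiv\lambda_\s(\varphi_*x_C)\pmod 2
\end{equation}
for every contractible $C$ and every diffeomorphism $\varphi\colon\partial C\to Y$. On the left, $\s$ stands for its unique extension over $C$. (Explicitly, $\lambda_\s(y)=\langle\overrightarrow{HM}(N\setminus B^4,\s)(U^{d/2}y),\check1\rangle$, where $d$ is the expected dimension of the moduli space, and $\lambda_\s=0$ if $d$ is odd or negative.)

\begin{lemma}\label{lem:inv}
Let $M$ be closed and simply-connected with $b^+(M),b^-(M)\geq2$, and let $(M,M')$ be sequentially related by a set of corks $\mathcal S$.
\begin{enumerate}
\item[(a)] If $\mathcal S=\Van$, then $\eps(M)=\eps(M')$.
\item[(b)] If $\mathcal S=\Mir$, then $\eps(-M)=\eps(-M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A single twist replaces $M=N\cup_eC$ by $M'=N\cup_{e\circ f}C$. By van Kampen's theorem both fundamental groups equal $\pi_1(N)/\langle\!\langle\pi_1(\partial N)\rangle\!\rangle$. By Mayer--Vietoris, $H_1(N)=0$ and both manifolds have the intersection form of $N$. So the hypotheses on $M$ pass to $M'$, and it suffices to treat a single twist.

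Restriction identifies the \spinc\ structures of $M$, and those of $M'$, with those of $N$. By \eqref{eq:glue},
\[
SW(M,\s)-SW(M',\s)\equiv\lambda_\s(e_*\Delta)\pmod2
\]
for all $\s$, which gives (a). For (b), apply (a) to $-M=(-N)\cup_e(-C)$ and $-M'=(-N)\cup_{e\circ f}(-C)$.
\end{proof}

\subsection{Symplectic manifolds of positive signature.}

\begin{proposition}\label{prop:Z}
Let $n\geq2$ be even and put $m=n^4$. There is a closed simply-connected symplectic $4$-manifold $Z$ with $\sigma(Z)=m^2-13m-14\geq34$.
\end{proposition}

\begin{proof}
We build a surface bundle whose signature is quadratic in $m$, and then kill its fundamental group at a cost in signature which is linear in $m$.

\medskip\noindent\emph{Step 1: the bundle.}
Let $D$ be a complex curve of genus $2$, and let $p\colon R\to D$ be the unramified cover with deck group $H_1(D;\Z/n)$. It has degree $m$, so $\chi(R)=-2m$. Let $B\subset R\times R$ be the preimage of the diagonal of $D\times D$ under $p\times p$. This is the disjoint union of the graphs of the $m$ deck transformations. Each graph has self-intersection $\chi(R)$, so $B^2=-2m^2$.

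Since $n$ is even, $p^*$ vanishes on $H^1(D;\F)$. The ring $H^*(D\times D;\F)$ is generated by the degree one classes of the two factors, so $(p\times p)^*$ vanishes on $H^2(D\times D;\F)$. In particular $[B]=0$ mod $2$. By (S4) there is a projective double cover $q\colon S\to R\times R$ branched along $B$, and
\[
\sigma(S)=2\cdot 0-\tfrac12B^2=m^2 .
\]

The curve $B$ meets every $\{a\}\times R$ transversely in $m$ points. Hence $\mathrm{pr}_1\circ q\colon S\to R$ is a submersion, and so a fibre bundle. A fibre $F$ is a double cover of $R$ with $m$ branch points. The diagonal of $R\times R$ is a component of $B$. The curve $\Gamma\subset S$ lying over it is a section of the bundle, and its self-intersection is half that of the diagonal. Thus $F$ and $\Gamma$ are connected complex curves which meet transversely in one point, and
\[
\chi(F)=-5m,\qquad F^2=0,\qquad\chi(\Gamma)=-2m,\qquad\Gamma^2=-m .
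\]
By the homotopy sequence of the bundle, $\pi_1(F)$ and $\pi_1(\Gamma)$ together generate $\pi_1(S)$.

\medskip\noindent\emph{Step 2: a surface carrying the fundamental group.}
Fix a K\"ahler form on $S$. Smooth the node of $F\cup\Gamma$ by replacing $zw=0$ with $zw=t$ in local holomorphic coordinates, with $t$ small and cut off away from the node. The resulting connected surface $\Sigma$ is complex near the node and $C^1$-close to $F\cup\Gamma$ elsewhere, so it is symplectic. It has $\chi(\Sigma)=-7m-2$, so its genus and self-intersection are
\[
g=\tfrac72m+2,\qquad \Sigma^2=(F+\Gamma)^2=2-m .
\]
The surface $\Sigma$ contains $F$ and $\Gamma$, each with one disc removed. So every loop in $F$ or $\Gamma$ is freely homotopic to a loop in $\Sigma$, and therefore
\begin{equation}\label{eq:pi}
\pi_1(S)/\langle\!\langle\pi_1(\Sigma)\rangle\!\rangle=1 .
\end{equation}

\medskip\noindent\emph{Step 3: the sum.}
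A smooth curve of bidegree $(2,g+1)$ in $\CP^1\times\CP^1$ has genus $g$ and self-intersection $4(g+1)=14m+12$. Blow up $13m+14$ distinct points on it. We obtain a simply-connected K\"ahler surface $V$ with $\sigma(V)=-13m-14$, in which the proper transform $\Sigma'$ has genus $g$ and self-intersection $m-2$. The group $\pi_1(V\setminus\Sigma')$ is normally generated by a meridian of $\Sigma'$. It is trivial, because an exceptional sphere meets $\Sigma'$ transversely in one point.

Let $Z$ be the symplectic sum (S5) of $S$ and $V$ along $\Sigma$ and $\Sigma'$. Then $\sigma(Z)=m^2-13m-14=(m+1)(m-14)$, which is at least $34$ since $m\geq16$. Let $S^\circ$ be the complement in $S$ of an open tubular neighbourhood of $\Sigma$. Van Kampen's theorem gives
\[
\pi_1(Z)=\pi_1(S^\circ)/\langle\!\langle\pi_1(\partial S^\circ)\rangle\!\rangle=\pi_1(S)/\langle\!\langle\pi_1(\Sigma)\rangle\!\rangle .
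\]
The second equality holds because killing the meridian of $\Sigma$ turns $\pi_1(S^\circ)$ into $\pi_1(S)$, and $\pi_1(\partial S^\circ)$ maps onto $\pi_1(\Sigma)$. By \eqref{eq:pi}, $Z$ is simply-connected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:W}.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z$ as in Proposition~\ref{prop:Z}, let $k=\sigma(Z)$, and set
\[
X=Z\,\#\,k\,\CPbar,\qquad (X_0,X_1)=(X,-X).
\]
Then $b^+(X)=b^-(X)=b$, where $b=b^+(Z)\geq k\geq34$. The intersection forms of $X$ and $-X$ are odd and indefinite, so both are isomorphic to $b\langle1\rangle\oplus b\langle-1\rangle$. By (S1), $X$ and $-X$ are homeomorphic.

As a blow-up of $Z$, the manifold $X$ is symplectic. On the other hand,
\[
-X=\big((-Z)\#(k-1)\CP^2\big)\,\#\,\CP^2
\]
is a connected sum of two manifolds with $b^+\geq1$. By (S2) and (S3),
\[
\eps(X)=1,\qquad\eps(-X)=0 .
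\]
So $(X,-X)$ is an exotic pair. By Lemma~\ref{lem:inv}, neither $(X,-X)$ nor $(-X,X)$ is sequentially related by $\Van$ or by $\Mir$. Since $(-X_0,-X_1)=(-X,X)$, this proves (a) and (b). Finally, $b\geq k\to\infty$ as $n\to\infty$, so the pairs realize infinitely many homeomorphism types.
\end{proof}

For the corollary we need the same computation as \cite{Ladu}: the reduced Heegaard Floer homology of $-\partial W_n$ is supported in even degrees. This is due to Akbulut and Durusoy \cite{AD} for $n=1$, and follows from Hales \cite[Theorem 1.0.3]{Hal} for all $n$. The isomorphism between Heegaard Floer and monopole Floer homology \cite{KLT} respects the $U$-action and the relative grading. So the reduced monopole Floer homology $\HMred(-\partial W_n)$ is supported in degrees of a single parity.

\begin{proof}[Proof of Corollary~\ref{cor:W}]
Let $(C,f)$ be any cork such that $\HMred(\partial C)$, or $\HMred(-\partial C)$, is supported in a single parity. We recall three facts from \cite[Sections 3, 28 and 39]{KM}. First, for an integral homology sphere $Y$, the group $\HMred_j(-Y)$ is dual to $\HMred_{-1-j}(Y)$. Second, $\HM(Y)/\HMred(Y)$ has dimension at most one in each degree. Third, $x_C$ has degree $-1$.

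By the first fact, after replacing $C$ with $-C$ if necessary, we have $\HMred_{-1}(\partial C)=0$. Then $\HM_{-1}(\partial C)$ has at most one nonzero element, as the coefficients are $\F$. The automorphism $f_*$ preserves degrees, so it fixes $x_C$. Hence $(C,f)\in\Van$ and $(-C,f)\in\Mir$. By Theorem~\ref{thm:main}, neither cork is universal.
\end{proof}

\begin{remark}\label{rem:parity}
A closed simply-connected almost complex $4$-manifold has odd $b^+$. The arXiv version of \cite{Ladu} takes $X_0$ to be a simply-connected complex surface of signature one, and builds $X_1$ from a simply-connected symplectic manifold $\tilde X$ with $b^+(\tilde X)=b^+(X_0)-1$. These conditions are incompatible. More generally, if $X_0$ and $X_1$ are homeomorphic and both $X_0$ and $-X_1$ are symplectic, then $b^+(X_0)$ and $b^-(X_0)$ are odd, so the signature is even. The statement of Theorem~\ref{thm:main} is unaffected, as the proof above shows. We do not claim the side remark of \cite{Ladu} that $X_0$ can be chosen to be a minimal surface of general type and signature one.
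\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Akb} S. Akbulut, \emph{A fake compact contractible 4-manifold}, J. Differential Geom. 33 (1991), 335--356.
\bibitem{AD} S. Akbulut and S. Durusoy, \emph{An involution acting nontrivially on Heegaard-Floer homology}, Fields Inst. Commun. 47 (2005), 1--9.
\bibitem{AY} S. Akbulut and K. Yasui, \emph{Corks, plugs and exotic structures}, J. G\"okova Geom. Topol. 2 (2008), 40--82.
\bibitem{AHP} A. Akhmedov, M. C. Hughes and B. D. Park, \emph{Geography of simply connected nonspin symplectic 4-manifolds with positive signature}, Pacific J. Math. 261 (2013), 257--282.
\bibitem{AP} A. Akhmedov and B. D. Park, \emph{New symplectic 4-manifolds with nonnegative signature}, J. G\"okova Geom. Topol. 2 (2008), 1--13.
\bibitem{Ati} M. F. Atiyah, \emph{The signature of fibre-bundles}, in Global Analysis, Univ. Tokyo Press, 1969, 73--84.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
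\bibitem{CFHS} C. L. Curtis, M. H. Freedman, W. C. Hsiang and R. Stong, \emph{A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. 123 (1996), 343--348.
\bibitem{Fre} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.
\bibitem{Gom} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.
\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{Hal} J. Hales, \emph{Exotic four-manifolds, corks, and Heegaard Floer homology}, Ph.D. thesis, Stony Brook University, 2013.
\bibitem{Hir} F. Hirzebruch, \emph{The signature of ramified coverings}, in Global Analysis, Univ. Tokyo Press, 1969, 253--265.
\bibitem{Kod} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), 207--215.
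\bibitem{Kot92} D. Kotschick, \emph{Orientation-reversing homeomorphisms in surface geography}, Math. Ann. 292 (1992), 375--381.
\bibitem{Kot97} D. Kotschick, \emph{Orientations and geometrisations of compact complex surfaces}, Bull. London Math. Soc. 29 (1997), 145--149.
\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.
\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. 24 (2020).
\bibitem{Proto} R. Ladu, \emph{Protocorks and monopole Floer homology}, arXiv:2205.13319.
\bibitem{Ladu} R. Ladu, \emph{The Akbulut cork is not universal}, arXiv:2311.17028.
\bibitem{LRS} J. Lin, D. Ruberman and N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.
\bibitem{Mat} R. Matveyev, \emph{A decomposition of smooth simply-connected h-cobordant 4-manifolds}, J. Differential Geom. 44 (1996), 571--582.
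\bibitem{MT} B. Moishezon and M. Teicher, \emph{Simply-connected algebraic surfaces of positive index}, Invent. Math. 89 (1987), 601--643.
\bibitem{Nie} M. Niepel, \emph{Examples of symplectic 4-manifolds with positive signature}, arXiv:math/0601690.
\bibitem{Sti} A. I. Stipsicz, \emph{Simply connected symplectic 4-manifolds with positive signature}, Turkish J. Math. 23 (1999), 145--150.
\bibitem{Tau} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.
\end{thebibliography}

\end{document}
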